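\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{setup}[theorem]{}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Periodic divisors on subvarieties]{Periodic divisors on subvarieties for a strongly primitive automorphism of a compact K\"ahler manifold}
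\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g$ be a strongly primitive automorphism of positive entropy of a compact K\"ahler $n$-fold, and $Y$ a $(d+1)$-dimensional subvariety with Zariski dense orbit. When $d$ is prime to $n$, we bound the number of $g$-periodic prime divisors of $Y$ in terms of the Picard number of a resolution of $Y$. No such bound holds for any other pair $(n,d)$. Consequently, for odd $n$, a prime divisor containing infinitely many periodic subvarieties of dimension $n-2$ is periodic. For every even $n$ there are exceptions, and we show that all of them come from surface automorphisms.
\end{abstract}

\maketitle

\section{Introduction}

All spaces are complex analytic, and subvarieties are closed and irreducible. Let $g$ be an automorphism of a compact K\"ahler manifold $X$ of dimension $n$, and let $d_i(g)$ be the spectral radius of $g^*$ on $H^{i,i}(X)$. We say that $g$ has {\it positive entropy} if $d_1(g)>1$; this forces $n\ge2$. As in \cite{Z}, $g$ is {\it strongly primitive} if no positive power of $g$ descends, along a dominant meromorphic map, to an automorphism of a compact K\"ahler manifold of dimension strictly between $0$ and $n$.

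A subvariety is {\it periodic} if a positive power of $g$ maps it to itself. A subvariety $Y$ has {\it dense orbit} if $\bigcup_{m\in\ZZ}g^m(Y)$ is Zariski dense, or equivalently if $X$ is the only periodic subvariety containing $Y$. We write $\rho$, $q$ and $a$ for the Picard number, the irregularity and the algebraic dimension.

For strongly primitive $g$ of positive entropy, D.-Q.~Zhang \cite[Theorem 1.1]{Z} proved two statements. First, the number of periodic prime divisors is at most $\rho(X)$. Second, on a projective threefold a non-periodic prime divisor contains only finitely many periodic curves. Both concern the periodic divisors of a subvariety with dense orbit. Theorem \ref{ThA} treats such subvarieties in all dimensions and finds the exact range in which a bound of Zhang's type holds. Theorem \ref{ThB} extends the second statement to every $n$.

\begin{theorem}\label{ThA}
Let $g$ be a strongly primitive automorphism of positive entropy of a compact K\"ahler manifold $X$ of dimension $n$. Let $Y\subseteq X$ be a subvariety of dimension $d+1$ with dense orbit, $\widetilde Y\to Y$ a K\"ahler resolution, and $r$ the number of periodic subvarieties of dimension $d$ contained in $Y$.
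\begin{itemize}
\item[(1)] Suppose that $\gcd(n,d)=1$. Then $r\le\rho(\widetilde Y)+1$. Moreover,
$$r\le\rho(\widetilde Y)$$
if $Y=X$, or $a(Y)>0$, or $q(\widetilde Y)=0$; in particular, whenever $X$ is projective.
\item[(2)] If $d_2(g)<d_1(g)^2$, the conclusions of $(1)$ hold for every $d\ge1$.
\item[(3)] For all integers $0\le d<n$ with $\gcd(n,d)>1$, there is a pair $(X,g)$ as above, with $X$ projective, in which $Y$ and $\widetilde Y$ can be chosen so that $r$ is arbitrarily large while $\rho(\widetilde Y)$ stays bounded.
\end{itemize}
\end{theorem}

\begin{theorem}\label{ThB}
Let $X$, $g$ and $n$ be as in Theorem \ref{ThA}, and let $D\subset X$ be a prime divisor with a K\"ahler resolution $\widetilde D$.
\begin{itemize}
\item[(1)] If $n$ is odd and $D$ contains more than $\rho(\widetilde D)$ periodic subvarieties of dimension $n-2$, then $D$ is periodic.
\item[(2)] For arbitrary $n$, the following are equivalent.
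\begin{itemize}
\item[(a)] $D$ is not periodic and contains infinitely many periodic subvarieties of dimension $n-2$.
\item[(b)] $n=2k$, and there are a smooth projective surface $S$, an automorphism $h$ of $S$ of positive entropy, and a dominant rational map $\pi:S^k\dashrightarrow X$ with $\pi\circ h^{\times k}=g^l\circ\pi$ for some $l>0$, such that
$$D=\pi(C\times S^{k-1})$$
for a curve $C\subset S$ which is not $h$-periodic and contains infinitely many $h$-periodic points.
\end{itemize}
\item[(3)] The situation in $(2)$ occurs for every even $n\ge2$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem}
\begin{itemize}
\item[(1)] Zhang's two statements are the cases $Y=X$ and $(n,d)=(3,1)$ of Theorem \ref{ThA}. For $Y=X$, finiteness results which assume only the absence of invariant functions are due to Cantat \cite{Can} and Bell--Rogalski--Sierra \cite{BRS}. Lo Bianco \cite[Proposition 5.3]{LB} gave automorphisms of hyperk\"ahler manifolds with infinitely many periodic subvarieties of even codimension.

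\item[(2)] We turn many periodic divisors of $Y$ into an invariant family of $d$-dimensional subvarieties covering $X$. The logarithmic forms used for this come from Jouanolou's method, as in \cite{Gh,Can}. Lesieutre \cite{Le} obtained invariant families of curves from non-periodic ruled surfaces in threefolds.

We then show that the dimensions of the members of such families are the multiples of one divisor $e\ge2$ of $n$. This step (Propositions \ref{index} and \ref{web}, Theorem \ref{ThC}) is a geometric form of known ideas from model theory. See Chatzidakis--Hrushovski \cite{CH}, Moosa--Pillay \cite[Proposition 2.3]{MP}, Bays--Hils--Moosa \cite{BHM} and Kamensky--Moosa \cite{KM}, and also \cite[Theorem 2.4]{COP}. The tangent space argument in Proposition \ref{web} is modelled on \cite{Cam,PZ}. We give direct proofs, since we need these facts for biregular actions on K\"ahler spaces.

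\item[(3)] Theorem \ref{ThB} reduces the dynamical Manin--Mumford problem in codimension two to the problem for curves on surfaces. For H\'enon maps, the latter was raised by Dujardin--Favre \cite{DF} and solved by Gauthier--Zhang \cite{GZ}.

\item[(4)] We do not know whether the term $+1$ is ever needed; this could only happen when $a(Y)=0<q(\widetilde Y)$. Nor do we decide whether the periodic curves of a strongly primitive automorphism can be Zariski dense, even for $n=3$.
\end{itemize}
\end{remark}

Here are two cases of Theorem \ref{ThA} (1) with no condition on $d$ left to check.

\begin{corollary}
Let $X$ and $g$ be as in Theorem \ref{ThA}. A surface in $X$ containing infinitely many periodic curves lies in a periodic subvariety other than $X$. If $n$ is prime, the same holds for every subvariety of dimension at least two having infinitely many periodic prime divisors.
\end{corollary}

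\section{Preliminary results}

\begin{setup}\label{conv}
{\bf Conventions.} Throughout this section, $X$ and $g$ are as in Theorem \ref{ThA}, and $\omega$ is a K\"ahler form on $X$. The words dense, open and general refer to the analytic Zariski topology. We replace $g$ by positive powers freely, and {\it invariant} and {\it equivariant} refer to some positive power of $g$.

(1) A {\it $g$-space} is an irreducible reduced compact K\"ahler space on which a positive power of $g$ acts by an automorphism. Products, periodic subvarieties, graphs and images of equivariant meromorphic maps, normalizations, Stein factorizations and functorial resolutions give $g$-spaces again. By resolving the image and the graph, we get from strong primitivity:
\begin{itemize}
\item[(P)] A non-constant equivariant meromorphic map from $X$ to a $g$-space is generically finite onto its image.
\end{itemize}
We use two facts from \cite[Lemma 2.2 (5) and Theorem 3.2]{Z}.
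\begin{itemize}
\item[(Z1)] An equivariant generically finite surjective morphism of compact K\"ahler manifolds preserves all the $d_i$.
\item[(Z2)] We have $a(X)\in\{0,n\}$. If $q(X)>0$, the Albanese map of $X$ is bimeromorphic.
\end{itemize}

(2) For equivariant morphisms $u,p$ defined on a $g$-space $W$, put
$$\delta(u\mid p)=\dim\,(u,p)(W)-\dim p(W).$$
This is the dimension of the image under $u$ of a general fibre of $p$. It is unchanged by pulling back along a surjection $W'\to W$. We have $\delta(u\mid p,p')\le\delta(u\mid p)$ and the {\it chain rule}
$$\delta(u,v\mid p)=\delta(u\mid p)+\delta(v\mid p,u).$$
For a $g$-space $V$, let $\Sigma(V)$ be the set of all numbers $\delta(v\mid p)$, where $W$ and $p$ are arbitrary and $v:W\to V$ is surjective. It contains $0$ and $\dim V$. Each of its elements is realized by a periodic subvariety $W\subset P\times V$ mapping onto both factors, where $P$ is a $g$-space.

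(3) Let $W_1\to V$ and $W_2\to V$ be equivariant surjections. A {\it main component} of $W_1\times_VW_2$ is an irreducible component dominating $V$. By generic flatness, main components exist, map onto $W_1$ and $W_2$, and have dimension $\dim W_1+\dim W_2-\dim V$. They are $g$-spaces.

(4) For a compact K\"ahler space $V$, Barlet's space $\cC_c(V)$ of $c$-dimensional cycles is K\"ahler, and the cycles of volume at most a given number form a compact union of connected components \cite{Fu,Li,Va,BV}. The prime cycles form an open subset. The general fibres of a surjective morphism $V\to X$ define a meromorphic map from $X$ to a cycle space of $V$.

A {\it covering family} is a periodic subvariety $T\subset\cC_c(X)$ whose general member $Z_t$ is prime and whose members cover $X$. Its incidence variety $I_T\subset T\times X$ is a $g$-space, so $c\in\Sigma(X)$. The projections to $T$ and $X$ are denoted by $t$ and $x$.
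\end{setup}

A set $\cB$ of $c$-dimensional subvarieties of $X$ is {\it bounded} if the numbers $\vol(g^mZ)=\int_{g^mZ}\omega^c$, for $Z\in\cB$ and $m\in\ZZ$, have a common upper bound.

\begin{lemma}\label{bdd}
\begin{itemize}
\item[(1)] Let $\cB$ be a bounded set of $c$-dimensional subvarieties whose union is a dense subset of a subvariety $Y$ with dense orbit. Then there is a covering family $T\subset\cC_c(X)$ such that the members of $\cB\cap T$ have dense union in $Y$. In particular, $c\in\Sigma(X)$.
\item[(2)] For each $c\in\Sigma(X)$ there is a covering family in $\cC_c(X)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The Zariski closure of $\bigcup_m g^m\cB$ in $\cC_c(X)$ is compact and invariant. It has finitely many components, all periodic. For one of them, say $T$, the members of $\cB\cap T$ have dense union in $Y$. The general member of $T$ is prime. The union of all members of $T$ is a periodic subvariety containing $Y$, hence is $X$.

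(2) Realize $c$ by $W\subset P\times X$. Over an invariant dense open subset of $P$, the fibres of $W\to P$ are $c$-cycles of one and the same volume. Their components form a bounded set, and (1) applies with $Y=X$.
\end{proof}

\begin{lemma}\label{sweep}
Let $T\subset\cC_c(X)$ be a covering family. Let $t:J\to T$ be an equivariant surjection and $p$ an equivariant morphism on $J$ with $\delta(t\mid p)>0$. Then, on the main component of $J\times_TI_T$, we have $\delta(x\mid p)>c$ and
$$\delta(t\mid p,x)=\delta(t\mid p)+c-\delta(x\mid p)<\delta(t\mid p).$$
\end{lemma}

\begin{proof}
The image under $x$ of a general fibre of $p$ contains infinitely many distinct $c$-dimensional subvarieties $Z_t$. So $\delta(x\mid p)>c$. Since $\delta(x\mid p,t)=c$, the equality follows by computing $\delta(t,x\mid p)$ in two ways.
\end{proof}

\begin{lemma}\label{torus}
Let $f$ be an automorphism of a complex torus $A$ which fixes the class of a nonzero effective divisor. Then $f$ descends to a quotient torus $A'\ne0$ on which its linear part has finite order.
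\end{lemma}

\begin{proof}
The class is a nonzero semi-positive Hermitian form. Its kernel is the tangent space of a subtorus $A_0$, and it induces a polarization on $A'=A/A_0$. The linear part of $f$ preserves $A_0$ and this polarization, and a polarized abelian variety has a finite automorphism group.
\end{proof}

The next result is the source of the condition on $\gcd(n,d)$.

\begin{proposition}\label{index}
There is a divisor $e\ge2$ of $n$ such that $\Sigma(X)=\{0,e,2e,\dots,n\}$.
\end{proposition}

\begin{proof}
Let $e$ be the least positive integer with $n-e\in\Sigma(X)$. Take a covering family $T\subset\cC_{n-e}(X)$; it has positive dimension. Let $b$ be the least positive element of $\Sigma(T)$, realized by $J\subset P\times T$. Let $K\subset P\times T\times X$ be the main component of $J\times_TI_T$, with projections $p,t,x$.

By Lemma \ref{sweep} and the choice of $e$, we have $\delta(x\mid p)=n$ and $\delta(t\mid p,x)=b-e$. The latter number lies in $\Sigma(T)$ and is less than $b$, so it is $0$. Thus $b=e$, and $K\to P\times X$ is generically finite and surjective.

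For general $x\in X$, the fibre $K_x\subset P\times T$ is reduced of pure dimension $\dim P$. The meromorphic map $\Phi:x\mapsto K_x$ is equivariant. It is not constant, since otherwise $K=K_x\times X$, whereas $\delta(x\mid p,t)=n-e$. By (P), $\Phi$ is generically finite.

We claim that $c-e\in\Sigma(X)$ for every positive $c\in\Sigma(X)$. Realize $c$ by $W\subset Q\times X$, and let $y$ be the projection to $Q$. Let $M$ be a main component of $W\times_XK$. Then $\dim M=\dim W+\dim P$ and $\delta(t\mid p,y,x)=0$. Hence $M\to P\times W$ is generically finite and surjective, and $\delta(x\mid p,y)=c$.

Suppose that $\delta(t\mid p,y)=0$ for every such $M$. Then, for general $y\in Q$, the images of the fibres $M_y$ in $P\times T$ form an analytic set of dimension $\dim P$. This set contains $K_x$ for general $x\in W_y$. So $\Phi$ takes only finitely many values on a dense open subset of $W_y$. As $\dim W_y=c>0$ and these subsets cover a dense open subset of $X$, this contradicts the generic finiteness of $\Phi$.

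Therefore $\delta(t\mid p,y)>0$ for some $M$. This number lies in $\Sigma(T)$ and is at most $\delta(t\mid p)=e$, so it equals $e$. The chain rule gives
$$\delta(x\mid p,y,t)=\delta(x\mid p,y)+\delta(t\mid p,y,x)-\delta(t\mid p,y)=c-e.$$
This proves the claim. Since $n\in\Sigma(X)$ and $\Sigma(X)$ has no negative element, we get $\Sigma(X)=\{0,e,\dots,n\}$.

It remains to exclude $e=1$. In that case the $Z_t$ are divisors, all with the same invariant class in $H^2(X,\ZZ)$. If $q(X)=0$, they lie in one complete linear system, of positive dimension, on which $g$ acts linearly. Triangularizing this action gives an invariant pencil, hence a non-constant equivariant map $X\dashrightarrow\PP^1$. This contradicts (P), as $n\ge2$.

If $q(X)>0$, we push $Z_t$ forward to the Albanese torus using (Z2), and apply Lemma \ref{torus}. By (P), the resulting quotient has dimension $n$. Then $d_1(g)=1$ by (Z1), a contradiction.
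\end{proof}

We call $e$ the {\it index} of $g$, and say that a $g$-space $V$ is {\it divisible} if $\Sigma(V)\subset e\ZZ$.

\begin{lemma}\label{div}
\begin{itemize}
\item[(1)] Let $u_i:V\to V_i$ $(1\le i\le N)$ be equivariant surjections onto divisible $g$-spaces. If $(u_1,\dots,u_N)$ is generically finite onto its image, then $V$ is divisible.
\item[(2)] The image of a divisible $g$-space under an equivariant morphism is divisible.
\item[(3)] For every covering family $T$, both $T$ and $I_T$ are divisible.
\end{itemize}
\end{lemma}

\begin{proof}
(1) For a surjection $v:W\to V$, we have
$$\delta(v\mid p)=\sum_i\delta(u_iv\mid p,u_1v,\dots,u_{i-1}v),$$
and the $i$-th term lies in $\Sigma(V_i)$.

(2) Let $V\to V'$ and $v':W'\to V'$ be surjections with $V$ divisible, and let $p$ be a morphism on $W'$. On a main component of $W'\times_{V'}V$, with projection $v$ to $V$, we have $\delta(v'\mid p)=\delta(v\mid p)-\delta(v\mid p,v')\in e\ZZ$.

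(3) Let $I_N$ be the main component of the $N$-fold fibre product of $I_T$ over $T$, with projections $t,x_1,\dots,x_N$. By Lemma \ref{sweep}, $\delta(t\mid x_1,\dots,x_N)$ decreases strictly with $N$ until it vanishes. So $I_N$ is divisible for large $N$, by (1). Now apply (2).
\end{proof}

\begin{proposition}\label{web}
If $T\subset\cC_c(X)$ is a covering family, then $I_T\to X$ is generically finite. Equivalently, $\dim T=n-c$.
\end{proposition}

\begin{proof}
Let $\Pi\to X$ be the bundle of lines in $\bigwedge^cT_X$. The tangent spaces of the $Z_t$ define an equivariant meromorphic map $\tau:I_T\dashrightarrow\Pi$ over $X$. By Lemma \ref{div}, its graph is divisible, and so is its image $G$. The number $b=\dim G-n$ lies in $\Sigma(G)$.

Suppose that $b>0$. Let $\Pi^\vee$ be the bundle of hyperplanes in the fibres of $\Pi$, and put
$$W=\{(H,z)\in\Pi^\vee\times_XG\;;\;z\in H\}.$$
This is a projective bundle over $G$, hence a $g$-space. It maps onto $\Pi^\vee$, because every fibre of $G\to X$ has positive dimension. Counting dimensions gives $\delta(z\mid H)=b-1$. Then $e$ divides both $b$ and $b-1$, which is impossible.

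Hence $G\to X$ is generically finite. Let $(t_0,x_0)$ be a general point of $I_T$. The branch of $G$ through $\tau(t_0,x_0)$ is a holomorphic distribution of rank $c$ near $x_0$. For $(t,x_0)\in I_T$ close to $(t_0,x_0)$, the germ of $Z_t$ at $x_0$ is a $c$-dimensional integral manifold of this distribution. Such a germ is unique, so $Z_t=Z_{t_0}$ and $t=t_0$.
\end{proof}

\begin{setup}\label{Y}
{\bf Bounded pencils and flat functions.} For the rest of this section, $Y\subseteq X$ is a subvariety of dimension $d+1$ with dense orbit, and $\nu:V\to Y$ is a K\"ahler resolution. Put $\omega_m=\nu^*(g^m)^*\omega$, a closed semi-positive form on $V$.

(1) A class $\xi\in H^{2j}(V,\RR)$ is {\it bounded} if the sequence $(\xi\cdot\omega_m^{d+1-j})_{m\in\ZZ}$ is bounded. For a divisor $E$ on $V$, we have $E\cdot\omega_m^d=\vol(g^m\nu_*E)$. So $E$ is bounded if $\nu(\operatorname{Supp}E)$ lies in a finite union of periodic $d$-dimensional subvarieties.

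A {\it bounded pencil} is a non-constant meromorphic function on $V$ whose polar divisor is bounded. This notion does not depend on the resolution. The level divisors of such a function are linearly equivalent, so the $d$-dimensional images of their components form a bounded set with dense union in $Y$. By Lemma \ref{bdd} and Proposition \ref{index},
\begin{equation}\label{pencil}
\text{if $V$ carries a bounded pencil, then $e$ divides $d$.}
\end{equation}

(2) A {\it flat function} $s$ on $V$ is a nonzero meromorphic section of a line bundle in $\Pic^0(V)$, endowed with its unitary flat structure. Locally $s$ is a meromorphic function, defined up to a constant of modulus one. Thus $|s|$ and the closed meromorphic form $ds/s$ are globally defined, and the residue divisor of $ds/s$ is the divisor of $s$.

Every divisor with zero class in $H^2(V,\ZZ)$ is the divisor of a flat function. A flat function with zero divisor is constant, by the maximum principle. Since $\Pic^0$ is pulled back from the Albanese torus, flat functions transfer to other resolutions of $Y$, and they restrict to ordinary meromorphic functions on the general fibres of the Albanese map.
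\end{setup}

\begin{lemma}\label{bddY}
Suppose that $\vol(g^mY)$ is bounded for $m\in\ZZ$. Let $R_0\subset X$ be an invariant closed analytic subset not containing $Y$. Then every flat function on $V$ whose divisor is supported in $\nu^{-1}(R_0)$ is constant.
\end{lemma}

\begin{proof}
The Zariski closure of the orbit of $t_0=[Y]$ in $\cC_{d+1}(X)$ is compact, and $g$ permutes its components transitively. Let $T$ be a component containing $t_0$. It is a covering family, so $e$ divides $d+1$. By \eqref{pencil}, $V$ has no bounded pencil. Moreover, $t_0$ lies in no proper periodic subvariety of $T$. Hence every invariant property of the general point of $T$ holds at $t_0$.

Take an equivariant resolution $I\to I_T$ on which the preimage $R$ of $R_0$ is a simple normal crossing divisor. Let $p:I\to T$ be the projection. There is an invariant dense open subset $T^0$ of the smooth locus of $T$ over which $I$ and all strata of $R$ are smooth, and over which $V_t=p^{-1}(t)$ is a resolution of $Z_t$. Then $t_0\in T^0$, and we may assume that $V=V_{t_0}$. Suppose that $s$ is a non-constant flat function on $V$ whose divisor is supported in $R$.

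If $(\xi_t)$ is an invariant section of the local system $R^{2j}p_*\RR$ on $T^0$, then $\xi_{t_0}$ is bounded. Indeed,
$$\xi_{t_0}\cdot\omega_m^{d+1-j}=\xi_{g^mt_0}\cdot(x^*\omega)^{d+1-j},$$
and the function $t\mapsto\xi_t\cdot(x^*\omega)^{d+1-j}$ is constant on $T^0$.

\medskip
\noindent{\it Claim. A basis of $H^0(V,\Omega^1_V(\log R))$ is linearly independent at a general point of $V$.}

Let $\Omega$ be the cokernel of $p^*\Omega^1_T\to\Omega^1_I(\log R)$. Let $\cF$ be the image of $p^*p_*\Omega\to\Omega$, say of rank $b$. The line bundle $\cL=(\bigwedge^b\cF)^{**}$ is invariant, so $c_1(\cL|_V)$ is bounded. For general $t$, and hence for $t=t_0$, every logarithmic $1$-form on $V_t$ extends to a section of $\Omega$ near $V_t$, and $\cF$ is a subbundle of $\Omega$ near a general point of $V_t$. So the logarithmic $1$-forms on $V$ span a space of dimension $b$ at a general point, and the wedge product of $b$ of them is a section of $\cL|_V$.

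Choose $\eta_1,\dots,\eta_b$ among them, independent at a general point. If the claim fails, there is a logarithmic form $\sum f_i\eta_i$ with some meromorphic coefficient $f_i$ non-constant. By Cramer's rule, $f_i$ is a quotient of two sections of $\cL|_V$. It is therefore a bounded pencil, a contradiction. The claim is proved.

\medskip
Put $q=q(V)$. By the claim, the Albanese map of $V$ is surjective. The form $ds/s$ has a nonzero residue, so by the claim it is independent of the holomorphic $1$-forms at a general point. Hence, on each component $F$ of a general Albanese fibre, $s$ is a non-constant meromorphic function. Here $\dim F=d+1-q\ge1$.

The class $\phi$ of the Albanese fibre is the cup product of a positively oriented basis of $H^1(V,\ZZ)$. The same formula defines an invariant section of $R^{2q}p_*\RR$ on $T^0$. Thus $\phi$ and $\phi\cdot R$ are bounded.

Choose $N$ such that $NR|_V$ dominates the polar divisor of $s$. Each level divisor $E$ of $s|_F$ satisfies
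$$E\cdot\omega_m^{d-q}\le N\,\phi\cdot R\cdot\omega_m^{d-q}.$$
Apply Lemma \ref{bdd} to the images of the $F$, and then to the images of the components of the $E$, omitting those contracted by $\nu$. It shows that $e$ divides both $d+1-q$ and $d-q$. This contradicts $e\ge2$.
\end{proof}

\begin{proposition}\label{many}
Let $Z_1,\dots,Z_r\subset Y$ be distinct periodic subvarieties of dimension $d$. Assume that $r\ge\rho(V)+2$, or else that $r=\rho(V)+1$ and one of the conditions $Y=X$, $a(V)>0$, $q(V)=0$ holds. Then $V$ carries a bounded pencil.
\end{proposition}

\begin{proof}
This is clear if $d=0$. Assume that $d\ge1$ and that there is no bounded pencil. Let $R_0$ be the union of the orbits of the $Z_i$. Choose prime divisors $\widetilde Z_i\subset V$ with $\nu(\widetilde Z_i)=Z_i$. Let $\Lambda$ be the group of divisors supported on $\bigcup\widetilde Z_i$ whose class in $H^2(V,\ZZ)$ is zero. Its rank is $r-\rho'$, where $\rho'\le\rho(V)$ is the dimension of the span of the classes of the $\widetilde Z_i$.

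We first show that $\Lambda$ has rank at most one. Otherwise, take flat functions $s_1,s_2$ whose divisors are independent elements of $\Lambda$. The forms $\eta_j=ds_j/s_j$ are then linearly independent over $\CC$.

Pass to a blowup of $V$ on which each $s_j$ is locally a holomorphic map to $\PP^1$. The Fubini--Study form $\omega_{FS}$ is invariant under rotations, so $\theta_j=s_j^*\omega_{FS}$ is a global smooth semi-positive form. The Poincar\'e--Lelong formula, applied to $\log(1+|s_j|^2)$, shows that its class $\alpha_j$ is the class of the polar divisor of $s_j$. This divisor lies over $R_0$. Thus $\alpha_j$ is nonzero, nef, integral and bounded.

Case (1). $\eta_1\wedge\eta_2=0$. Then $\eta_2=f\eta_1$ for a non-constant meromorphic function $f$. Differentiating gives $df\wedge\eta_1=0$. After a further blowup, $f$ is a morphism to $\PP^1$, and $f^*\omega_{FS}\wedge\theta_1=0$. Two nef classes with zero cup product are proportional, by the Hodge index theorem \cite[Corollaire 3.2]{DS}. So the class of $f^*\omega_{FS}$ is a multiple of $\alpha_1$, and $f$ is a bounded pencil. This is a contradiction.

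Case (2). $\eta_1\wedge\eta_2\ne0$. Put $\theta=\theta_1+\theta_2$ and $\alpha=\alpha_1+\alpha_2$. Then $\theta^2$ is not identically zero. The number $\alpha^2\cdot\omega_m^{d-1}$ is the mass of $g^m_*\nu_*(\theta^2)$, a nonzero closed positive current on $X$ with integral cohomology class. This class is nonzero, and its norm is at most a fixed multiple of the mass. Hence $\alpha^2\cdot\omega_m^{d-1}\ge\varepsilon$ for some $\varepsilon>0$ independent of $m$. The Khovanskii--Teissier inequality for nef classes gives
$$\varepsilon\,\vol(g^mY)\le(\alpha^2\cdot\omega_m^{d-1})\,(\omega_m^{d+1})\le(\alpha\cdot\omega_m^d)^2 .$$
So $\vol(g^mY)$ is bounded, and $s_1$ contradicts Lemma \ref{bddY}.

We have shown that $r\le\rho'+1$. By assumption, it follows that $r=\rho(V)+1$, that $\rho'=\rho(V)$, and that $\Lambda\ne0$. The classes of the $\widetilde Z_i$ now span the N\'eron--Severi space, so every divisor on $V$ is bounded. As there is no bounded pencil, $a(V)=0$. Since $\Lambda\ne0$, there is a non-constant flat function with divisor over $R_0$. It is not a meromorphic function, so $q(V)>0$. Finally $Y\ne X$, by Lemma \ref{bddY}. All three alternatives in the hypothesis fail, a contradiction.
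\end{proof}

\section{Proof of Theorems \ref{ThA} and \ref{ThB}}

Besides the two theorems of the introduction, this section contains the following description of $(X,g)$ in terms of its index. It is needed for Theorem \ref{ThA} (2) and Theorem \ref{ThB} (2).

\begin{theorem}\label{ThC}
Let $X$ and $g$ be as in Theorem \ref{ThA}. Let $e$ be the index of $g$, put $k=n/e$, and let $T\subset\cC_{n-e}(X)$ be any covering family. Then there are a compact K\"ahler manifold $S$ of dimension $e$, an automorphism $h$ of $S$ of positive entropy, and a dominant meromorphic map $\pi:S^k\dashrightarrow X$, with the following properties.
\begin{itemize}
\item[(1)] $\pi\circ h^{\times k}=g^l\circ\pi$ for some $l>0$.
\item[(2)] There is an equivariant surjection $\sigma:S\to T$ with $\pi(z_1,\dots,z_k)\in Z_{\sigma(z_1)}$.
\item[(3)] If $X$ is projective, so is $S$.
\item[(4)] If $k\ge2$, then $d_2(g)\ge d_1(g)^2$.
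\end{itemize}
\end{theorem}

\begin{setup}
{\bf Proof of Theorem \ref{ThC}}
\end{setup}

By Lemma \ref{div} and Proposition \ref{web}, we have $\dim T=e$ and $\Sigma(T)=\{0,e\}$, and $I_T\to X$ is generically finite, say of degree $N$. Let $X'\subset X\times T^N$ be a main component of the $N$-fold fibre product of $I_T$ over $X$ on which the projections $t_1,\dots,t_N$ are distinct. Each $t_i$ is surjective.

The equivariant map $X\dashrightarrow\cC_0(T)$, $x\mapsto\sum t_i$, is not constant. By (P), $(t_1,\dots,t_N)$ is generically finite onto its image. Go through $t_1,\dots,t_N$ in order, keeping $t_i$ exactly when its relative dimension $\delta$ over the projections already kept is $e$; otherwise this relative dimension is $0$. The kept projections start with $t_1$, and define a generically finite surjection $X'\to T^k$.

Let $S_0\to T$ be an equivariant resolution; $S_0$ is divisible. Base change, normalization and Stein factorization give an equivariant finite morphism $\overline X\to S_0^k$, with $\overline X$ normal and bimeromorphic to $X'$. Its branch locus is invariant and, by purity, of pure dimension $n-1$. A component of it mapping onto every factor would be divisible by Lemma \ref{div} (1), which is impossible as $e$ does not divide $n-1$. So each component lies over a proper periodic subvariety of some factor. Hence $\overline X\to S_0^k$ is \'etale over $U^k$, for an invariant dense open subset $U\subset S_0$.

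This cover corresponds to a subgroup $\Gamma\subset\pi_1(U)^k$ of finite index. The group $\pi_1(U)$ is finitely generated, so it has a characteristic subgroup $\Gamma_1$ of finite index with $\Gamma_1^k\subset\Gamma$. Let $U_1\to U$ be the cover defined by $\Gamma_1$. By the Grauert--Remmert theorem it extends uniquely to a normal finite cover $S_1\to S_0$. As $\Gamma_1$ is characteristic, the action of a power of $g$ on $S_0$ lifts to an automorphism $h$ of $S_1$.

The morphisms $S_1^k\to\overline X$ over $S_0^k$ form a finite nonempty set. This set is permuted by the actions on $S_1^k$ and $\overline X$. After replacing $h$ by a power, one of these morphisms is equivariant. Let $S$ be an equivariant resolution of $S_1$, and let $\pi$ and $\sigma$ be the induced maps. Then (1) and (2) hold. So does (3), since the components of the cycle space of a projective manifold are projective.

By (Z1), applied to a resolution of the graph of $\pi$, we have $d_i(g^l)=d_i(h^{\times k})$. Computing with a product K\"ahler form gives $d_1(h^{\times k})=d_1(h)$, so $h$ has positive entropy. Suppose that $k\ge2$, and take an eigenvector of $h^*$ in $H^{1,1}(S)$ whose eigenvalue has modulus $d_1(h)$. The product of its pullbacks from two different factors is a nonzero eigenvector in $H^{2,2}(S^k)$. Hence $d_2(h^{\times k})\ge d_1(h)^2$, which proves (4).

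\begin{setup}
{\bf Proof of Theorem \ref{ThA} (1) and (2)}
\end{setup}

If one of the asserted bounds fails, then $\widetilde Y$ carries a bounded pencil, by Proposition \ref{many}. So $e$ divides $d$, by \eqref{pencil}. As $e\ge2$ divides $n$, this is impossible in (1). In (2), Theorem \ref{ThC} (4) gives $e=n$, and $n$ does not divide $d$ because $1\le d\le n-1$.

\begin{setup}
{\bf Proof of Theorem \ref{ThB} (1) and (2)}
\end{setup}

A non-periodic prime divisor $D$ has dense orbit, and its translates are infinitely many prime divisors. A compact complex manifold of algebraic dimension zero has only finitely many \cite{FF}. So $a(X)=n$ by (Z2), and the K\"ahler manifold $X$ is projective. Now (1) follows from Theorem \ref{ThA} (1), because $\gcd(n,n-2)=1$ for odd $n$.

For (2), we start with an observation. Let $S$ be a smooth projective surface with an automorphism $h$, and let $\pi:S^k\dashrightarrow X$ be equivariant, dominant and generically finite. Let $C\subset S$ be a non-periodic curve. There are invariant dense open subsets $U'\subset S^k$ and $X^0\subset X$ such that $\pi:U'\to X^0$ is finite and surjective. A subvariety meeting $U'$ is periodic if and only if its image is.

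The non-periodic divisor $C\times S^{k-1}$ meets $U'$, so its image $D'$ is a non-periodic prime divisor. All but finitely many prime divisors of $C\times S^{k-1}$ meet $U'$, and likewise for $D'$ and $X^0$. A periodic subvariety of dimension $n-2$ in $C\times S^{k-1}$ projects to a periodic subvariety of $C$, which must be a point. So it equals $\{z\}\times S^{k-1}$ with $z$ periodic. Therefore $D'$ contains infinitely many periodic subvarieties of dimension $n-2$ if and only if $C$ contains infinitely many periodic points. In particular, (b) implies (a).

Assume (a). By Proposition \ref{many}, $\widetilde D$ carries a bounded pencil. By Lemma \ref{bdd}, there is a covering family $T\subset\cC_{n-2}(X)$ with infinitely many members contained in $D$. Then $e$ divides both $n$ and $n-2$, so $e=2$. Take $S$, $h$, $\pi$ and $\sigma$ from Theorem \ref{ThC}, applied to this $T$.

The closed set $\{t\in T\,;\,Z_t\subset D\}$ is infinite, so it contains a curve $C_0$. The members of $C_0$ sweep out $D$, hence $C_0$ is not periodic. Choose a curve $C\subset S$ with $\sigma(C)=C_0$; it is not periodic either. By Theorem \ref{ThC} (2), the prime divisor $\pi(C\times S^{k-1})$ is contained in $D$, so it equals $D$. By the observation, $C$ contains infinitely many periodic points. This proves (b).

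\begin{setup}
{\bf Proof of Theorem \ref{ThA} (3) and Theorem \ref{ThB} (3)}
\end{setup}

Write $n=bk$ with $b\ge2$. Let $\lambda$ be a Pisot unit of degree $b$, for example the real root $\lambda>1$ of $z^b-z^{b-1}-\dots-1$. Its other conjugates have modulus less than one. Hence none of its conjugates is a root of unity, and $\QQ(\lambda^l)=\QQ(\lambda)$ for all $l>0$.

Let $E$ be an elliptic curve without complex multiplication, and put $B=E\otimes_\ZZ\ZZ[\lambda]\cong E^b$. Let $h$ denote multiplication by $\lambda$ on any power $B^i$. Torsion points are $h$-periodic, and Lemma \ref{torus} gives:
\begin{itemize}
\item[$(*)$] No nonzero effective divisor on $B^i$ has an $h$-periodic class.
\end{itemize}
The group $G_i$ of signed permutations acts on $B^i$ and commutes with $h$. Let $X$ be an equivariant projective resolution of $B^k/G_k$, and $g$ the induced automorphism. It has positive entropy by (Z1).

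We show that $g$ is strongly primitive. Otherwise, there is an equivariant, $G_k$-invariant, dominant meromorphic map $\psi$ from $B^k$ to a manifold of dimension strictly between $0$ and $n$. The map $z\mapsto\ker d\psi_z$ takes values in a Grassmannian of subspaces of the Lie algebra of $B^k$, on which $h$ acts linearly. The pullback of the Pl\"ucker class is periodic, so this map is constant by $(*)$.

The components of the general fibres of $\psi$ are thus translates of one nonzero proper abelian subvariety, stable under $G_k$ and some $h^l$. Since $\operatorname{End}E=\ZZ$, it corresponds to a nonzero proper $\QQ$-subspace of $\QQ(\lambda)^k$, stable under $G_k$ and $\lambda^l$. This is a $\QQ(\lambda)$-subspace. But $G_k$ acts absolutely irreducibly on $\QQ^k$, a contradiction.

For Theorem \ref{ThB} (3), take $b=2$, $S=B$ and $C=E\otimes1$. The curve $C$ contains infinitely many torsion points, and it is not periodic by $(*)$. So condition (b) holds for the natural map $B^k\dashrightarrow X$.

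For Theorem \ref{ThA} (3), take $b=\gcd(n,d)$ and write $d=bj$, with $0\le j<k$. Put $A=B^{k-j}$ and $Q=B^j/G_j$. Let $I$ be an equivariant projective resolution of the graph of the natural map $A\times Q\dashrightarrow X$, with projection $p:I\to A$.

The set $R\subset A$ over which $p$ is not smooth is closed, proper and invariant. By $(*)$, it has codimension at least two. The smooth fibres of $p$ are all diffeomorphic to one manifold $F$. A general fibre is birational to $Q$, and $-1\in G_j$, so $b_1(F)=0$.

Since $h$ has no root of unity as an eigenvalue, it is ergodic on $A$. So there is a point $z_0\in A$ with dense orbit. This point is not torsion, lies outside $R$, and has trivial stabilizer in $G_{k-j}$. Given $N$, choose torsion points $z_1,\dots,z_N\notin R$ whose fibres have distinct $d$-dimensional images in $X$. This is possible because torsion points are dense and $I\to X$ is generically finite. These images are periodic.

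By Bertini's theorem, there is a smooth irreducible projective curve $C\subset A$ through $z_0,\dots,z_N$ which avoids $R$ and the other points of the $G_{k-j}$-orbit of $z_0$. Put $\widetilde Y=p^{-1}(C)$, and let $Y$ be its image in $X$. The manifold $\widetilde Y$ contains $p^{-1}(z_0)$, so it has dense orbit in $I$. Hence $Y$ has dense orbit and dimension $d+1$.

The map $\widetilde Y\to Y$ is birational. Indeed, no projection of $C$ to a factor $B$ is surjective, so an element of $G_k$ preserving $C\times B^j$ lies in $G_{k-j}\times G_j$. Its first component preserves $C$, hence fixes $z_0$ and is trivial.

Finally, $\widetilde Y\to C$ is smooth with fibre $F$, and the Leray spectral sequence gives
$$\rho(\widetilde Y)\le b_2(\widetilde Y)\le1+b_2(F).$$
The right-hand side does not depend on $N$, while $r\ge N$. This completes the proofs of Theorems \ref{ThA} and \ref{ThB}.

\begin{thebibliography}{99}

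\bibitem{BV} D.~Barlet and J.~Varouchas, Fonctions holomorphes sur l'espace des cycles, Bull. Soc. Math. France {\bf 117} (1989), 327--341.

\bibitem{BHM} M.~Bays, M.~Hils and R.~Moosa, Model theory of compact complex manifolds with an automorphism, arXiv:1502.06521.

\bibitem{BRS} J.~Bell, D.~Rogalski and S.~J.~Sierra, The Dixmier--Moeglin equivalence for twisted homogeneous coordinate rings, Israel J. Math. {\bf 180} (2010), 461--507.

\bibitem{Cam} F.~Campana, Alg\'ebricit\'e et compacit\'e dans l'espace des cycles d'un espace analytique complexe, Math. Ann. {\bf 251} (1980), 7--18.

\bibitem{COP} F.~Campana, K.~Oguiso and T.~Peternell, Non-algebraic hyperk\"ahler manifolds, J. Differential Geom. {\bf 85} (2010), 397--424.

\bibitem{Can} S.~Cantat, Invariant hypersurfaces of endomorphisms of projective varieties, C. R. Math. Acad. Sci. Paris {\bf 348} (2010).

\bibitem{CH} Z.~Chatzidakis and E.~Hrushovski, Difference fields and descent in algebraic dynamics, I, arXiv:0711.3864.

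\bibitem{DS} T.-C.~Dinh and N.~Sibony, Groupes commutatifs d'automorphismes d'une vari\'et\'e k\"ahl\'erienne compacte, Duke Math. J. {\bf 123} (2004), 311--328.

\bibitem{DF} R.~Dujardin and C.~Favre, The dynamical Manin--Mumford problem for plane polynomial automorphisms, J. Eur. Math. Soc. {\bf 19} (2017), 3421--3465.

\bibitem{FF} G.~Fischer and O.~Forster, Ein Endlichkeitssatz f\"ur Hyperfl\"achen auf kompakten komplexen R\"aumen, J. Reine Angew. Math. {\bf 306} (1979), 88--93.

\bibitem{Fu} A.~Fujiki, Closedness of the Douady spaces of compact K\"ahler spaces, Publ. Res. Inst. Math. Sci. {\bf 14} (1978), 1--52.

\bibitem{GZ} T.~Gauthier and Y.~Zhang, The dynamical Manin--Mumford conjecture for automorphisms of H\'enon type, arXiv:2611.28843.

\bibitem{Gh} \'E.~Ghys, \`A propos d'un th\'eor\`eme de J.-P. Jouanolou concernant les feuilles ferm\'ees des feuilletages holomorphes, Rend. Circ. Mat. Palermo {\bf 49} (2000), 175--180.

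\bibitem{KM} M.~Kamensky and R.~Moosa, A transformal transcendence result for algebraic difference equations, arXiv:2510.16314.

\bibitem{Le} J.~Lesieutre, Some constraints on positive entropy automorphisms of smooth threefolds, arXiv:1503.07834.

\bibitem{Li} D.~I.~Lieberman, Compactness of the Chow scheme: applications to automorphisms and deformations of K\"ahler manifolds, Lecture Notes in Math. {\bf 670}, Springer, 1978, 140--186.

\bibitem{LB} F.~Lo Bianco, On the primitivity of birational transformations of irreducible symplectic manifolds, arXiv:1604.05261.

\bibitem{MP} R.~Moosa and A.~Pillay, Some model theory of fibrations and algebraic reductions, arXiv:1210.2793.

\bibitem{PZ} A.~Pillay and M.~Ziegler, Jet spaces of varieties over differential and difference fields, Selecta Math. {\bf 9} (2003), 579--599.

\bibitem{Va} J.~Varouchas, K\"ahler spaces and proper open morphisms, Math. Ann. {\bf 283} (1989), 13--52.

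\bibitem{Z} D.-Q.~Zhang, The $g$-periodic subvarieties for an automorphism $g$ of positive entropy on a compact K\"ahler manifold, Adv. Math. {\bf 223} (2010), 405--415; arXiv:0908.2364.

\end{thebibliography}

\end{document}
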